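\documentclass[11pt,reqno]{amsart}
\usepackage[margin=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tu}{\tilde u}
\newcommand{\Hrel}{\mathcal{H}_{\mathrm{rel}}}
\newcommand{\hrel}{h_{\mathrm{rel}}}

\title[Weak-strong stability for diffusion with size exclusion]
{On weak-strong stability for multi-species diffusion with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak-strong stability theorem of Hopf and Burger
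for the fully interacting cross-diffusion system with size exclusion. The proof
yields an explicit rate and does not use their hypothesis on the square roots
of the densities.

The idea is to extend the flux off the volume constraint so that its mobility
is positive definite in all directions. The estimate then follows by completing
a square, which also absorbs the error made in regularising the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Particles of several types that move on a lattice by exchanging sites are
modelled, on the macroscopic scale, by the cross-diffusion system
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_tu_i-\nabla\cdot\sum_jK_{ij}(u_j\nabla u_i-u_i\nabla u_j)&=0
 &&\text{in }(0,T^*)\times\Om,\\
\nu\cdot\sum_jK_{ij}(u_j\nabla u_i-u_i\nabla u_j)&=0
 &&\text{on }(0,T^*)\times\partial\Om
\end{align}
\end{subequations}
(cf.~\cite{BE,BDPS}). Here $\Om\subset\mathbb{R}^d$ is a smooth bounded domain
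with outer normal $\nu$, $T^*\in(0,\infty]$, and $i,j$ run through
$\{0,\dots,n\}$ with $n\ge1$. The vector $u=(u_0,\dots,u_n)$ of volume
fractions lies in the closure of
\[
\mathcal{S}:=\Big\{z\in(0,\infty)^{1+n}:\ \sum_iz_i=1\Big\}.
\]
Hopf and Burger~\cite[Theorem~1.3]{HB} showed that the relative entropy of a
weak solution with respect to a strong one grows at most exponentially in time.
This note gives a simpler proof of their theorem.

\smallskip
\paragraph{\bf Hypotheses}
As in that theorem, the constants $K_{ij}$ are subject to:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} Symmetry: $K_{ij}=K_{ji}$ whenever $i\ne j$.
\item\label{H2} Full interaction: $\kappa:=\min_{i\ne j}K_{ij}>0$.
\end{enumerate}
We put $L_{ij}:=K_{ij}-\kappa$ for $i\neq j$ and $L_{ii}:=0$, so that
$L_{ij}=L_{ji}\ge0$.

\smallskip
\paragraph{\bf Approach}
The mobility usually associated with~\eqref{eq:sys} has the quadratic form
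$\frac12\sum_{i,j}K_{ij}u_iu_j|\xi_i-\xi_j|^2$, which vanishes for
$\xi=(1,\dots,1)$. Earlier proofs deal with this kernel by eliminating one
species or by projecting onto a subspace that depends on $u$.

However, solutions only see the flux on $\ol{\mathcal S}$, and we are free to
change it elsewhere. We choose an extension whose mobility has the quadratic
form
\[
\kappa\sum_iz_i|\xi_i|^2+\frac12\sum_{i,j}L_{ij}z_iz_j|\xi_i-\xi_j|^2,
\qquad z\in(0,\infty)^{1+n}.
\]
This form is positive definite, with no constraint on either $\xi$ or $z$. In
particular, we can work throughout with the strictly positive functions
$z_i=u_i+\ve$, although they violate the volume constraint. They solve the
extended system up to a flux error of order $\ve$.

\subsection{Main result}

The two notions of solution are those of~\cite{HB}. For $T<\infty$ let
\[
W_T:=\{f\in L^2(0,T;H^1(\Om)):\ \partial_tf\in L^2(0,T;H^1(\Om)^*)\}.
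\]
This space embeds continuously into $C([0,T];L^2(\Om))$,
see~\cite[Lemma~7.3]{Rou}, and we always use the continuous representative.

\begin{definition}[Weak solution]\label{def:weak}
A function $u$ with values in $\ol{\mathcal S}$ a.e.\ in $(0,T^*)\times\Om$ is
a weak solution of~\eqref{eq:sys} if, for every $T<T^*$ and every $i$, one has
$u_i\in W_T$ and
\begin{equation}\label{eq:weak}
\int_0^T\langle\partial_tu_i,\psi\rangle\,\dd t
=-\int_0^T\!\!\int_\Om\sum_jK_{ij}(u_j\nabla u_i-u_i\nabla u_j)
 \cdot\nabla\psi\,\dd x\,\dd t
\end{equation}
for all $\psi\in L^2(0,T;H^1(\Om))$.
\end{definition}

\begin{definition}[Strong solution]\label{def:strong}
A strong solution is a weak solution
$\tu\in C^{0,1}([0,T^*)\times\ol\Om)^{1+n}$ that maps $[0,T^*)\times\ol\Om$
into $\mathcal S$.
\end{definition}

The relative entropy generated by $\lambda(s)=s\log s-s+1$ is
\[
\Hrel(z,\tu):=\int_\Om\hrel(z,\tu)\,\dd x,\qquad
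\hrel(z,\tu):=\sum_i\Big(z_i\log\frac{z_i}{\tu_i}-z_i+\tu_i\Big).
\]
The density $\hrel$ is continuous and non-negative on
$[0,\infty)^{1+n}\times(0,\infty)^{1+n}$. Its $i$-th summand equals
$\lambda(z_i)-\lambda(\tu_i)-\lambda'(\tu_i)(z_i-\tu_i)$, and $\lambda''\ge1$
on $(0,1]$. Therefore
\begin{equation}\label{eq:convex}
\hrel(u,\tu)\ge\tfrac12|u-\tu|^2
\qquad\text{for }u\in\ol{\mathcal S},\ \tu\in\mathcal S.
\end{equation}

\begin{theorem}[Weak-strong stability]\label{thm:main}
Assume \ref{H1} and \ref{H2}. Let $\tu$ be a strong solution, let
$T\in(0,T^*)$, and set
\begin{equation}\label{eq:C}
C_{T,\tu}:=\frac1\kappa\max_i
\Big\|\sum_jL_{ij}^2\Big|\nabla\log\frac{\tu_i}{\tu_j}\Big|^2
\Big\|_{L^\infty((0,T)\times\Om)}.
\end{equation}
Then every weak solution $u$ satisfies
\begin{equation}\label{eq:stab}
\Hrel(u(t),\tu(t))\le\Hrel(u(0),\tu(0))\exp(C_{T,\tu}\,t)
\qquad\text{for all }t\in[0,T].
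\end{equation}
In particular, $u(0)=\tu(0)$ implies $u=\tu$.
\end{theorem}

Since
\[
C_{T,\tu}\le\frac{4n}{\kappa}\,\max_{i,j}L_{ij}^2\;
\max_i\bigg(\frac{\|\tu_i\|_{C^{0,1}([0,T]\times\ol\Om)}}
{\inf_{[0,T]\times\ol\Om}\tu_i}\bigg)^2,
\]
the rate for a given model is controlled by the Lipschitz norm and the lower
bounds of $\tu$. Thus Theorem~\ref{thm:main} contains~\cite[Theorem~1.3]{HB},
where it is assumed in addition that
$\sqrt{u_i}\in L^2_{\mathrm{loc}}([0,T^*);H^1(\Om))$ for all $i$. The results
of~\cite{HB} on existence and long-time behaviour are independent of this
theorem and are not treated here.

\subsection{Previous literature}

Under \ref{H1} and \ref{H2}, global weak solutions exist by~\cite{Jue,BE}.
Uniqueness and stability for nearly equal coefficients $K_{ij}$ were studied
in~\cite{BBEP}. For general coefficients we know of the following arguments.
\begin{itemize}
\item Hopf and Burger~\cite{HB} eliminate $u_0$, prove a matrix coercivity
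estimate and an entropy balance for weak solutions, and distinguish two cases
according to the size of $\min_iu_i$. One of the cases rests on a Taylor
expansion and on inverting the Hessian of the entropy.
\item Huo, J\"ungel and Tzavaras~\cite[Section~5.1]{HJT} treat~\eqref{eq:sys}
as a generalised Maxwell--Stefan system. Their method uses positive
definiteness on a subspace and the Bott--Duffin inverse.
\item Heitzinger and J\"ungel~\cite{HJ} give the simplest earlier proof known
to us, and the one closest to ours. They keep all $n+1$ species and derive a
relative entropy inequality from an entropy inequality for $u$ and an entropy
equality for $\tu$. They then transfer the coercivity of the $n$-species system
to the subspace orthogonal to $(\sqrt{u_i})_i$, project the vector
$(\sqrt{u_i}\,\nabla\log(u_i/\tu_i))_i$ onto this subspace and its complement,
and estimate the resulting terms.
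\item Geltner, Heitzinger and J\"ungel~\cite{GHJ} prove weak-strong uniqueness
for strong solutions that may vanish and need not be Lipschitz. They replace
the logarithmic entropy by the glued entropy of~\cite{BRZ}, show that
coercivity survives the gluing, eliminate one species and use a Taylor
expansion.
\end{itemize}
The last three papers cover whole classes of systems. Our argument uses the
particular form of~\eqref{eq:sys}, and we make no claim to their generality.

\subsection{New aspects of the present proof}

Splitting off a linear diffusion from~\eqref{eq:sys} is a known device. It
underlies the perturbative analysis in~\cite{BBEP} and the finite volume scheme
of Canc\`es and Gaudeul~\cite{CG}, and the coefficients are compared with their
minimum in~\cite[Lemma~2.3]{BE}. The shift $u_i+\ve$ is also standard; it is
used in~\cite[Proposition~3.1]{HB} to prove the entropy balance. Organising the
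computation around $\nabla\log(u_i/\tu_i)$ follows~\cite{HJT,HJ}.

What we add is to split first, and then to compare the shifted solution
directly with $\tu$. This removes both main steps of~\cite{HB,HJ}. On the
algebraic side, no coercivity estimate under the constraint is needed, and
hence no change of variables, projection or case distinction. On the analytic
side, no entropy balance or inequality for $u$ is needed, because $\ve$ is sent
to zero only after all singular terms have been discarded.

\subsection{Outline}

Section~\ref{sec:prelim} introduces the extended flux and proves a pointwise
inequality for it. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:stab}.
Appendix~\ref{app:chain} recalls, with proof, the usual chain rule in $W_T$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The extended flux}

For $z\in(H^1\cap L^\infty)(\Om)^{1+n}$ define
\begin{equation}\label{eq:J}
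J_i(z):=\kappa\nabla z_i+\sum_jL_{ij}(z_j\nabla z_i-z_i\nabla z_j).
\end{equation}
If $\sum_jz_j=1$, then $\sum_j(z_j\nabla z_i-z_i\nabla z_j)=\nabla z_i$. Hence,
for every weak solution $u$, the flux in~\eqref{eq:weak} equals $J_i(u)$.

\subsection{Algebraic estimate}

\begin{lemma}\label{l:alg}
Let the components of $z,\tu\in H^1(\Om)^{1+n}$ be bounded above and below by
positive constants, and put
\[
w_i:=\nabla\log\frac{z_i}{\tu_i},\qquad
b_i:=\sum_jL_{ij}(z_j-\tu_j)\nabla\log\frac{\tu_i}{\tu_j}.
\]
Then, for arbitrary vector fields $e_0,\dots,e_n$, one has a.e.\ in $\Om$
\[
\rho:=-\sum_iw_i\cdot\Big(J_i(z)-e_i-\frac{z_i}{\tu_i}J_i(\tu)\Big)
\le\frac1{2\kappa}\sum_i\Big(z_i|b_i|^2+\frac{|e_i|^2}{z_i}\Big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:J},
$J_i(z)/z_i=\kappa\nabla\log z_i+\sum_jL_{ij}z_j\nabla\log(z_i/z_j)$.
We subtract the same formula for $\tu$ and use
$\nabla\log(z_i/z_j)=w_i-w_j+\nabla\log(\tu_i/\tu_j)$ to get
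\[
\frac{J_i(z)}{z_i}-\frac{J_i(\tu)}{\tu_i}
=\kappa w_i+\sum_jL_{ij}z_j(w_i-w_j)+b_i.
\]
Multiplying by $-z_iw_i$, summing over $i$ and using $L_{ij}=L_{ji}$ gives
\begin{equation}\label{eq:rho}
\rho=-\frac12\sum_{i,j}L_{ij}z_iz_j|w_i-w_j|^2
-\sum_iz_i\Big(\kappa|w_i|^2+w_i\cdot\Big(b_i-\frac{e_i}{z_i}\Big)\Big).
\end{equation}
The first term is non-positive since $L_{ij}\ge0$. In the second we complete
the square:
\[
-\kappa|w_i|^2-w_i\cdot\Big(b_i-\frac{e_i}{z_i}\Big)
\le\frac1{4\kappa}\Big|b_i-\frac{e_i}{z_i}\Big|^2
\le\frac1{2\kappa}\Big(|b_i|^2+\frac{|e_i|^2}{z_i^2}\Big).\qedhere
\]
\end{proof}

\section{Weak-strong stability estimate}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in(0,T]$ and $\ve\in(0,1)$, and let $z_i:=u_i+\ve$. Then
$\partial_tz=\partial_tu$, and~\eqref{eq:J} shows that
\[
J_i(u)=J_i(z)-\ve g_i,\qquad
g_i:=\sum_jL_{ij}\nabla(u_i-u_j)\in L^2((0,T)\times\Om)^d.
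\]
Let $w_i$, $b_i$ and $\rho$ be as in Lemma~\ref{l:alg} with $e_i:=\ve g_i$.

On $(0,T)\times\Om$ the functions $z_i,\tu_i\in W_T$ take values in a compact
subinterval of $(0,\infty)$. Hence $\log(z_i/\tu_i)$ and $1-z_i/\tu_i$ belong
to $L^2(0,T;H^1(\Om))$, with gradients $w_i$ and $-(z_i/\tu_i)w_i$. The chain
rule (Lemma~\ref{l:chain}) and the equations~\eqref{eq:weak} for $u$ and $\tu$
yield
\begin{equation}\label{eq:evol}
\begin{split}
\Hrel(z,\tu)\Big|_{\tau=0}^{\tau=t}
&=\sum_i\int_0^t\Big(\Big\langle\partial_tu_i,\log\frac{z_i}{\tu_i}\Big\rangle
 +\Big\langle\partial_t\tu_i,1-\frac{z_i}{\tu_i}\Big\rangle\Big)\dd\tau\\
&=-\sum_i\int_0^t\!\!\int_\Om
 w_i\cdot\Big(J_i(u)-\frac{z_i}{\tu_i}J_i(\tu)\Big)\dd x\,\dd\tau
 =\int_0^t\!\!\int_\Om\rho\,\dd x\,\dd\tau.
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality and~\eqref{eq:C},
$|b_i|^2\le\kappa\,C_{T,\tu}|z-\tu|^2$. Moreover, $\sum_iz_i=1+(n+1)\ve$, and
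$|e_i|^2/z_i\le\ve|g_i|^2$ because $z_i\ge\ve$. Lemma~\ref{l:alg} therefore
gives
\[
\Hrel(z,\tu)\Big|_{\tau=0}^{\tau=t}
\le\int_0^t\!\!\int_\Om\Big(\frac{1+(n+1)\ve}{2}\,C_{T,\tu}|z-\tu|^2
+\frac{\ve}{2\kappa}\sum_i|g_i|^2\Big)\dd x\,\dd\tau.
\]

Now let $\ve\downarrow0$. The $g_i$ do not depend on $\ve$, we have $z\to u$
uniformly, and $\hrel$ is uniformly continuous on compact subsets of
$[0,\infty)^{1+n}\times(0,\infty)^{1+n}$. Together with~\eqref{eq:convex}, this
shows that
\[
\Hrel(u,\tu)\Big|_{\tau=0}^{\tau=t}
\le\frac{C_{T,\tu}}2\int_0^t\!\!\int_\Om|u-\tu|^2\,\dd x\,\dd\tau
\le C_{T,\tu}\int_0^t\Hrel(u,\tu)\,\dd\tau.
\]
As $\tau\mapsto\Hrel(u(\tau),\tu(\tau))$ is bounded on $[0,T]$, Gronwall's
lemma gives~\eqref{eq:stab}. The uniqueness assertion follows
from~\eqref{eq:stab} and~\eqref{eq:convex}.
\end{proof}

\begin{remark}[Regularity of the square roots]
The extra regularity assumed in~\cite[Theorem~1.3]{HB} in fact holds for every
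weak solution. To see this, take for $\tu$ a constant in $\mathcal S$. Then
$b_i=0$ and $z_i|w_i|^2=4|\nabla\sqrt{z_i}|^2$, so~\eqref{eq:rho} and Young's
inequality give
\[
\rho\le-2\kappa\sum_i|\nabla\sqrt{z_i}|^2+\frac\ve{2\kappa}\sum_i|g_i|^2.
\]
By~\eqref{eq:evol} with $t=T$, the functions $\sqrt{u_i+\ve}$ are bounded in
$L^2(0,T;H^1(\Om))$ uniformly in $\ve$. Hence their limit $\sqrt{u_i}$ lies in
this space.
\end{remark}

\appendix

\section{An auxiliary chain rule}\label{app:chain}

\begin{lemma}\label{l:chain}
Let $f_1,f_2\in W_T$ take values in a compact interval $I\subset(0,\infty)$,
write $f=(f_1,f_2)$, and let $F\in C^2((0,\infty)^2)$. Then, for all
$t\in[0,T]$,
\[
\int_\Om F(f)\,\dd x\,\Big|_{\tau=0}^{\tau=t}
=\sum_{k=1}^2\int_0^t\langle\partial_tf_k,D_kF(f)\rangle\,\dd\tau.
\]
\end{lemma}

\begin{proof}
Extend $f$ by even reflection at the times $0$ and $T$, and mollify in time.
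The resulting functions $f^\delta_k$ are smooth in time and take values in $I$,
so they satisfy the formula by the classical chain rule. As $\delta\to0$, they
converge to $f_k$ in $W_T$, and thus in $C([0,T];L^2(\Om))$. Since $F$ is
Lipschitz on $I^2$, the left-hand sides converge.

Since $D_kF$ is $C^1$ near $I^2$, the functions $D_kF(f^\delta)$ are bounded in
$L^2(0,T;H^1(\Om))$ and tend to $D_kF(f)$ in $L^2((0,T)\times\Om)$. They
therefore converge weakly in $L^2(0,T;H^1(\Om))$. Because
$\partial_tf_k^\delta\to\partial_tf_k$ strongly in $L^2(0,T;H^1(\Om)^*)$, the
right-hand sides converge as well.
\end{proof}

\end{document}
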